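# Energy minus Jacobian: a short proof that immortal Ricci flows have nonnegative mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Li proved that an asymptotically Euclidean manifold with nonnegative scalar curvature has nonnegative ADM mass if its Ricci flow exists for all time, and that the mass then vanishes only for Euclidean space. We give a short proof, in all dimensions and for the full range of decay rates. We evolve the coordinate functions by the heat equation and compare an exponential of their energy density with their Jacobian. No information about the curvature as $t\to\infty$ is needed.

## 1. Introduction

Let $(M^n,g_0)$, $n\ge3$, be a complete, connected, orientable Riemannian manifold. It is *asymptotically Euclidean of order $\sigma$*, with one end, if the complement of a compact set is identified with the complement of a ball in $\mathbb R^n$, and there
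$$\partial^k\big((g_0)_{ij}-\delta_{ij}\big)=O(|x|^{-\sigma-k})\qquad(k\ge0).$$
Suppose that $\sigma>(n-2)/2$ and that the scalar curvature $R$ is integrable. Then the mass
$$m=\lim_{r\to\infty}\int_{|x|=r}\big(\partial_i(g_0)_{ij}-\partial_j(g_0)_{ii}\big)\frac{x^j}{r}\,dA$$
exists and is independent of the chart [Ba].

As in [Li], a Ricci flow is a complete solution of $\partial_tg=-2\operatorname{Ric}$ whose curvature is bounded on each compact time interval.

**Theorem** ([Li, Theorem 1.2]). *Let $(M^n,g_0)$ be asymptotically Euclidean of order $\sigma>(n-2)/2$, with nonnegative integrable scalar curvature. Suppose that the Ricci flow $g(t)$ with $g(0)=g_0$ exists for $0\le t<\infty$. Then $m\ge0$, with equality if and only if $(M,g_0)$ is isometric to Euclidean space.*

### Previous proofs

Li's proof, the only one I know that uses the flow hypothesis in this generality, shows that the flow converges to a flat metric. It has five stages:

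1. The asymptotics and the mass are preserved by the flow (see also [DM]).
2. Perelman's entropy satisfies $\mu(g,\tau)\to0$ as $\tau\to\infty$. This uses minimizers, Moser iteration and a limiting argument.
3. Noncollapsing and compactness of Ricci flows give $t\sup|\mathrm{Rm}|\to0$.
4. A Li–Yau Harnack inequality improves this to $|\mathrm{Rm}|\le Ct^{-1-\delta}$.
5. The metrics converge in weighted spaces, and the mass is computed in the limit.

The theorem also follows from the unconditional positive mass theorem. That result is due to Schoen and Yau for $n\le7$, beginning with [SY], and to Witten [W] for spin manifolds. In dimension three there are short proofs by harmonic functions [BKKS, AMO]. Following work of Schoen–Yau, Lohkamp and Chodosh–Mantoulidis–Schulze–Wang in higher dimensions, it was proved for $n\le19$ in [BHHSZ] and for all $n$ in [BW]. These proofs for general manifolds in high dimensions rely on the theory of singular minimizing hypersurfaces.

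Li also combines the theorem with an analysis of surgeries to recover the three-dimensional Schoen–Yau theorem. The proof below can be substituted in that application. We do not revisit the surgery analysis.

### What is new

The statement is Li's, and the proof is new. It uses none of the five stages above and no case of the positive mass theorem. The outside inputs are:

- linear parabolic theory and the maximum principle;
- Shi's estimates on finite time intervals;
- the degree formula;
- the Bishop–Gromov theorem, in the equality case only.

Here is the idea. Let $u:M\to\mathbb R^n$ solve the heat equation along the flow, starting from the asymptotic coordinates, and put
$$w=e^{(|du|^2-n)/2},\qquad J=\det du .$$
Then $w\ge J$ by linear algebra, and $w$ is a subsolution of the heat equation by Bochner's formula. The integral of $J$ changes only by a boundary term. Formally, the boundary terms at infinity add up to the mass, so
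$$\frac{d}{dt}\int_M(w-J)\,dV\le m-\int_M Rw\,dV .$$
A nonnegative quantity cannot decrease at a fixed rate forever, so $m\ge0$. This calculation is only motivation, since the integral may diverge when $\sigma\le n/2$. The proof inserts a weight.

Several ingredients have precedents. The heat flow of the coordinates is the DeTurck–Hamilton gauge [H], although our $u$ need not be a diffeomorphism. Bochner's formula for harmonic coordinates is related to the mass in [Ba, BKKS]. Our quantity $L$ is analogous to Burkhardt-Guim's local mass with an evolving test function [BG]. Comparing $R$ with a heat solution to prove rigidity appears, for perturbations of Euclidean space, in [A].

## 2. The heat flow of the coordinates

Decreasing $\sigma$ if necessary, assume $(n-2)/2<\sigma<n/2$. Orient $M$ so that the chart at infinity is positive. We write $\Box=\partial_t-\Delta_{g(t)}$, and $\Delta_0$ for the Euclidean Laplacian. Repeated indices are summed.

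We use two standard facts on $M\times[0,T]$, for finite $T$ ([S], [C, Chapters 12 and 14]).

- All covariant derivatives of the curvature are bounded, because they are bounded at $t=0$.
- A bounded smooth function $f$ with $\Box f\le0$ satisfies $f\le\sup f(\cdot,0)$.

Since $\Box R=2|\operatorname{Ric}|^2$, we have $R\ge0$ for all time. Recall also that $\partial_t\,dV=-R\,dV$.

Fix a smooth map $u_0:M\to\mathbb R^n$ that equals $x$ outside a compact set. On $M\times[0,T]$ the metrics are uniformly equivalent to $g_0$, and $\Delta_{g(t)}u_0$ is bounded with all its derivatives. Linear parabolic theory gives a unique bounded solution of $\Box v=\Delta u_0$ with $v(\cdot,0)=0$, and all derivatives of $v$ are bounded. Thus $u=u_0+v$ is defined for all $t\ge0$ and satisfies
$$\Box u=0,\qquad u(\cdot,0)=u_0 .$$

**Convention.** In integrals over $M$, functions on $\mathbb R^n$ are evaluated at $u(\cdot,t)$. Our weights decay exponentially, together with their derivatives. The finite-time bounds above therefore justify differentiation under the integral and integration by parts. These bounds do not enter the constants in our estimates.

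Each map $u(\cdot,t)$ is at bounded distance from $u_0$, so it is proper and has degree one. Define its Jacobian $J$ by $u^*(dy^1\wedge\dots\wedge dy^n)=J\,dV$. For continuous, exponentially decaying $f$, the degree formula reads
$$\int_M f\,J\,dV=\int_{\mathbb R^n}f\,dy. \tag{1}$$

Set
$$h^{ab}=\langle\nabla u^a,\nabla u^b\rangle-\delta^{ab},\qquad w=e^{\frac12\operatorname{tr}h}.$$
The Ricci term in Bochner's formula cancels the term coming from $\partial_tg$, so
$$\Box h^{ab}=-2\langle\nabla^2u^a,\nabla^2u^b\rangle. \tag{2}$$
Taking the trace and applying the maximum principle gives
$$|du|^2\le\Lambda:=\sup|du_0|_{g_0}^2\qquad\text{for all }t\ge0 .$$

From now on, $c$ and $C$ denote positive constants that depend **only on $n$ and $\Lambda$**. In particular $|h|\le C$, $|J|\le C$ and $c\le w\le C$.

**Lemma 1.** *We have $\Box w\le-w|\nabla^2u|^2$ and $w-J\ge c|h|^2$.*

*Proof.* By (2),
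$$\Box w=-w|\nabla^2u|^2-\tfrac14w|\nabla\operatorname{tr}h|^2.$$
The eigenvalues $\lambda_i$ of $h$ lie in $[-1,\Lambda]$, and on this interval $1+\lambda\le e^{\lambda-2c\lambda^2}$ for some $c>0$. Hence
$$|J|=\prod_i(1+\lambda_i)^{1/2}\le w\,e^{-c|h|^2}.$$
The second claim follows because $|h|\le C$ and $w\ge c$. ∎

## 3. The weighted estimate

Let $\theta(y)=\exp(-\sqrt{1+|y|^2})$, and let $\phi(\cdot,t)=e^{(1-t)\Delta_0}\theta$ for $0\le t\le1$. We have
$$|\partial^k\theta|\le C_k\theta,\qquad e^{-|z|}\theta(y)\le\theta(y-z)\le e^{|z|}\theta(y).$$
Convolving with the heat kernel gives
$$\partial_t\phi+\Delta_0\phi=0,\qquad \phi\ge c\,\theta,\qquad|\partial^k\phi|\le C_k\theta\quad(k\ge0).$$

Write $\phi_a$, $\phi_{ab}$ for partial derivatives, and put $\psi_{ab}=\delta_{ab}\Delta_0\phi-\phi_{ab}$. Define
$$E(t)=\int_M\phi\,(w-J)\,dV,\qquad L(t)=\int_M\psi_{ab}h^{ab}\,dV,\qquad D(t)=\int_M\theta\,\big(R+|\nabla^2u|^2\big)\,dV .$$
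Both $D$ and $E$ are nonnegative, and Lemma 1 gives
$$\int_M\theta|h|^2\,dV\le CE. \tag{3}$$

**Proposition 2.** *There are $c,K>0$, depending only on $n$ and $\Lambda$, such that*
$$E(1)+c\int_0^1D\,dt\le e^KE(0)+\frac{e^K-1}{K}\,L(0).$$

*Proof.* Let $f(y,t)$ be $\phi$ or one of the $\psi_{ab}$. Since $\partial_tf+\Delta_0f=0$ and $\partial_tu=\Delta u$, the chain rule gives
$$(\partial_t+\Delta)\big[f(u,t)\big]=f_{ab}h^{ab}+2f_a\Delta u^a .$$
Hence, if $q$ is $w$ or a component of $h$, integration by parts yields
$$\frac d{dt}\int_M fq\,dV=\int_M\Big[f\,(\Box q-Rq)+q\,\big(f_{ab}h^{ab}+2f_a\Delta u^a\big)\Big]dV. \tag{4}$$

*The derivative of $L$.* Apply (4) to each term $\psi_{ab}h^{ab}$. By (2), (3) and $|h|\le C$,
$$L'\le C\int_M\theta\,\big(|\nabla^2u|^2+R+|h|^2+|h||\nabla^2u|\big)\,dV\le C(D+E). \tag{5}$$

*The derivative of $E$.* By (1), $\int_M\phi J\,dV=\int\phi\,dy$, which is constant in time. So (4) with $f=\phi$ and $q=w$, together with Lemma 1, gives
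$$E'\le-cD+\int_M w\,\big(\phi_{ab}h^{ab}+2\phi_a\Delta u^a\big)\,dV .$$
Since $|w-1|\le C|h|$, replacing $w$ by $1$ in the last integral changes it by at most
$$C\int_M\theta\,|h|\,\big(|h|+|\nabla^2u|\big)\,dV\le\tfrac c2D+CE .$$
Integration by parts gives $\int_M\phi_a\Delta u^a\,dV=-\int_M(\Delta_0\phi+\phi_{ab}h^{ab})\,dV$. Also $\int_M(\Delta_0\phi)J\,dV=0$, by (1). Therefore
$$\int_M\big(\phi_{ab}h^{ab}+2\phi_a\Delta u^a\big)\,dV=L-2\int_M\Delta_0\phi\,\Big(1+\tfrac12\operatorname{tr}h-J\Big)\,dV .$$
Now $|1+\frac12\operatorname{tr}h-J|\le(w-J)+C|h|^2$, so the last term is at most $CE$ in absolute value. After renaming constants,
$$E'\le L+CE-cD. \tag{6}$$

*Combining the two.* Fix $c$ and $C$ for which (5) and (6) both hold. Put $K=\max(C+1,\,C/c)$ and $Y=L+KE$. Then
$$Y'\le KL+(C+KC)E+(C-Kc)D\le KY .$$
Thus $Y(t)\le e^{Kt}Y(0)$, whatever the sign of $Y(0)$. By (6),
$$E'+cD\le Y\le e^{Kt}\big(L(0)+KE(0)\big).$$
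Integrating over $[0,1]$ proves the proposition. ∎

## 4. The mass is nonnegative

For $\rho\ge1$, consider the Ricci flow $\rho^{-2}g(\rho^2t)$ and the heat solution $\rho^{-1}u(\cdot,\rho^2t)$. This rescaling preserves $h$, $w$, $J$, $\Lambda$, the sign of $R$ and formula (1). Proposition 2 therefore holds for the rescaled quantities $E_\rho,L_\rho,D_\rho$, with the same $c$ and $K$.

The right side of that estimate involves only the initial metric.

**Lemma 3.** *As $\rho\to\infty$, we have $\rho^{n-2}E_\rho(0)\to0$ and $\rho^{n-2}L_\rho(0)\to\phi(0,0)\,m$.*

*Proof.* The two quantities are
$$\rho^{-2}\int_M\phi(u_0/\rho,0)\,(w-J)\,dV_{g_0}\qquad\text{and}\qquad\rho^{-2}\int_M\psi_{ab}(u_0/\rho,0)\,h^{ab}\,dV_{g_0}.$$
Any fixed compact set contributes $O(\rho^{-2})$. On the end, a term $O(|x|^{-2\sigma})$ multiplying the weight contributes
$$O\Big(\rho^{-2}\int_{\mathbb R^n}\theta(x/\rho)\,|x|^{-2\sigma}dx\Big)=O(\rho^{\,n-2-2\sigma})=o(1),$$
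because $n-2<2\sigma<n$.

Let $p_{ab}$ be a smooth symmetric tensor on $\mathbb R^n$ that equals $(g_0)_{ab}-\delta_{ab}$ near infinity. At $t=0$ and near infinity,
$$w-J=e^{\frac12\operatorname{tr}h}-\sqrt{\det(I+h)}=O(|x|^{-2\sigma}),\qquad h^{ab}\,dV_{g_0}=\big(-p_{ab}+O(|x|^{-2\sigma})\big)\,dx .$$
The first expansion proves the first limit. The second, followed by two integrations by parts, gives
$$\rho^{n-2}L_\rho(0)=\int_{\mathbb R^n}\phi(x/\rho,0)\,S\,dx+o(1),\qquad S=\partial_a\partial_bp_{ab}-\Delta_0p_{aa}.$$
The coordinate formula for scalar curvature shows that $S=R_{g_0}+O(|x|^{-2\sigma-2})$ near infinity. Hence $S$ is integrable, and $\int S\,dx=m$ by the divergence theorem. Dominated convergence finishes the proof. ∎

Put $T=\rho^2$ and $\theta_T(y)=\theta(y/\sqrt T)$. Multiply the rescaled Proposition 2 by $\rho^{n-2}$, drop the Hessian term from $D_\rho$, and apply Lemma 3. Since $\phi(\cdot,1)=\theta$, we obtain
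$$\limsup_{T\to\infty}\ \frac1T\left[\int_M\theta_T\,(w-J)\,dV_{g(T)}+c\int_0^T\!\!\int_M\theta_T\,R\,dV_{g(t)}\,dt\right]\le\frac{e^K-1}{K}\,\phi(0,0)\,m. \tag{7}$$
The left side is nonnegative and $\phi(0,0)>0$. Hence $m\ge0$.

## 5. The equality case

Euclidean space has mass zero. Conversely, suppose that $m=0$.

Volumes of large balls in $(M,g_0)$ are asymptotic to their Euclidean values. So if $g_0$ is Ricci-flat, it is Euclidean by the equality case of the Bishop–Gromov theorem.

Suppose that $g_0$ is not Ricci-flat. The strong maximum principle for $\Box R=2|\operatorname{Ric}|^2$ then gives $R>0$ everywhere for $t>0$. We will show that $\int_M\theta_tR\,dV_{g(t)}$ stays bounded away from zero for large $t$, which contradicts (7).

**Step 1: a bound on $h$.** By (7), $\int_M\theta_t(w-J)\,dV_{g(t)}\le t$ for all large $t$. For such $t$, Lemma 1 and (1) give
$$\int_M\theta_t|h|^2\,dV\le Ct,\qquad\int_M\theta_t\,dV\le C\int_M\theta_tw\,dV\le C\big(t+t^{n/2}\big).$$
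By the Cauchy–Schwarz inequality,
$$\int_M\theta_t|h|\,dV_{g(t)}\le Ct^{(n+2)/4}\qquad\text{for all large }t. \tag{8}$$

**Step 2: a comparison function.** Fix a smooth function $\beta\ge0$ of integral one, supported in the unit ball of $\mathbb R^n$. Given a large time $s$, let $\Phi(y,t)$, $t\ge s$, be the bounded solution of the Euclidean heat equation with $\Phi(y,s)=s^{-n/2}\beta(y/\sqrt s)$. With constants independent of $s$,
$$|\partial^k\Phi(\cdot,t)|\le Ct^{-(n+k)/2}\,\theta_t\quad(0\le k\le2),\qquad\int_{\mathbb R^n}\theta_t\,\Phi(\cdot,t)\,dy\ge c. \tag{9}$$
To check the first bound, scale to $s=1$. In the convolution formula for $\Phi$, differentiate $\beta$ when $t\le2$ and the heat kernel when $t\ge2$. The second bound follows from Chebyshev's inequality, since $\Phi(\cdot,t)$ is a probability density with second moment at most $2nt$.

**Step 3: comparison with $R$.** At time $s$, the function $\Phi(u,s)$ has compact support and $R>0$. Choose $N>0$ so that
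$$z=\Phi(u,t)-NR$$
is nonpositive at time $s$. The chain rule and $\Box R\ge0$ give $\Box z\le-\Phi_{ab}h^{ab}$. By convexity, $z_+=\max(z,0)$ satisfies
$$\Box z_+\le|\partial^2\Phi|\,|h|$$
in the sense of distributions.

We may integrate this inequality over $M$, because $z_+\le\Phi(u,t)$ decays exponentially. Using $\partial_t\,dV\le0$, (8) and (9), we find for all $t\ge s$ that
$$\int_Mz_+\,dV_{g(t)}\le C\int_s^\infty\tau^{-(n+2)/2}\,\tau^{(n+2)/4}\,d\tau\le Cs^{(2-n)/4}.$$
The time integral converges because $n\ge3$.

On the other hand, $J\le C$, (1) and (9) give
$$\int_M\theta_t\Phi\,dV\ge C^{-1}\int_M\theta_t\Phi J\,dV=C^{-1}\int_{\mathbb R^n}\theta_t\Phi\,dy\ge c .$$
Since $NR\ge\Phi-z_+$ and $\theta_t\le1$, it follows that
$$N\int_M\theta_tR\,dV_{g(t)}\ge c-Cs^{(2-n)/4}\qquad(t\ge s).$$

Fix $s$ so large that the right side is positive. This also fixes $N$. Since $\theta_T\ge\theta_t$ for $t\le T$, there is $\varepsilon>0$ such that
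$$\int_M\theta_TR\,dV_{g(t)}\ge\varepsilon\qquad\text{whenever }s\le t\le T .$$
The left side of (7) is therefore positive, contradicting $m=0$. This completes the proof of the Theorem. ∎

**Remark.** As in [Li], we stated the theorem for one end. If there are $\ell$ ends, let $u_0$ be a positively oriented asymptotic chart on each. The right side of (1) is then multiplied by $\ell$, and the same proof gives the theorem for the sum of the masses of the ends.

## References

[AMO] V. Agostiniani, L. Mazzieri, F. Oronzio, *A Green's function proof of the positive mass theorem*, Comm. Math. Phys. 405 (2024), article 54.

[A] A. Appleton, *Scalar curvature rigidity and Ricci DeTurck flow on perturbations of Euclidean space*, Calc. Var. Partial Differential Equations 57 (2018).

[Ba] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986), 661–693.

[BHHSZ] Y. Bi, T. Hao, S. He, Y. Shi, J. Zhu, *A proof for the Riemannian positive mass theorem up to dimension 19*, arXiv:2603.02769.

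[BKKS] H. Bray, D. Kazaras, M. Khuri, D. Stern, *Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds*, J. Geom. Anal. 32 (2022).

[BW] S. Brendle, Y. Wang, *A dimension descent scheme for the positive mass theorem in arbitrary dimension*, arXiv:2604.08473.

[BG] P. Burkhardt-Guim, *ADM mass for $C^0$ metrics and distortion under Ricci–DeTurck flow*, arXiv:2208.14550.

[C] B. Chow et al., *The Ricci Flow: Techniques and Applications. Part II: Analytic Aspects*, Math. Surveys Monogr. 144, Amer. Math. Soc., 2008.

[DM] X. Dai, L. Ma, *Mass under the Ricci flow*, Comm. Math. Phys. 274 (2007), 65–80.

[H] R. Hamilton, *The formation of singularities in the Ricci flow*, Surveys in Differential Geometry II (1995), 7–136.

[Li] Y. Li, *Ricci flow on asymptotically Euclidean manifolds*, Geom. Topol. 22 (2018), 1837–1891; arXiv:1603.05336.

[SY] R. Schoen, S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979), 45–76.

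[S] W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989), 223–301.

[W] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981), 381–402.
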